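\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{charter,amsmath,amssymb,amsthm,graphicx,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\parr}{\mathbin{\rotatebox[origin=c]{180}{$\&$}}}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\guard}[1]{\langle #1\rangle}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\On}{\mathsf{on}}
\newcommand{\Off}{\mathsf{off}}

\title{\textbf{Proof equivalence for MALL with units is EXPSPACE-complete:\\ Slices as memory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the complexity of proof equivalence for propositional multiplicative-additive linear logic (MALL) with units: it is \EXPSPACE-complete. Either kind of unit suffices. Hardness holds with two occurrences of $\top$ and no other unit, and it holds with the multiplicative units alone. The previous lower bound was \PSPACE.

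Consequently the canonical proof nets of unit-free MALL do not extend to either kind of unit. A polynomial-space translation is impossible outright, and an exponential-time translation would imply $\textsf{EXPTIME}=\EXPSPACE$.

As in conflict nets, a small object stands for exponentially many slices. In the presence of units, each slice can serve as a cell of memory.
\end{abstract}

\section{Introduction}

A proof net should forget the order of the rules in a proof, and nothing else. For multiplicative linear logic (MLL) without units, the axiom links achieve this \cite{Gir87}. For unit-free MALL one records the axiom links of every \emph{slice}, that is, of every way of keeping one branch of each $\with$-rule \cite{HG05}. Units spoil the picture. The following two proofs have no axiom link in common, yet rule commutations turn one into the other:
\[
\dfrac{\dfrac{}{\;a,\dual a\;}\qquad\dfrac{}{\;\top,\,b\otimes\top,\,\dual b\;}}
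      {a\otimes\top,\;b\otimes\top,\;\dual a,\;\dual b}
\hspace{12ex}
\dfrac{\dfrac{}{\;b,\dual b\;}\qquad\dfrac{}{\;\top,\,a\otimes\top,\,\dual a\;}}
      {a\otimes\top,\;b\otimes\top,\;\dual a,\;\dual b}
\]

\emph{Proof equivalence} is the problem of deciding whether two cut-free proofs are related by rule commutations. Each family of connectives is understood when taken alone with its own units:
\begin{itemize}
\item For MLL with $1$ and $\bot$ the problem is \PSPACE-complete \cite{HH16}.
\item For additive linear logic (ALL) with $\top$ and $0$ it is p-time (polynomial time) \cite{CS09}, and there are canonical proof nets \cite{Hei11}.
\end{itemize}
For the two families together, the problem is decidable \cite{CP05}, but its complexity has been known only in the absence of units \cite{Bag17}. It has also been open whether the nets of \cite{HG05} extend to the units, even to the additive units alone; see the introduction of \cite{DL25}. A \PSPACE\ lower bound cannot answer this, since those nets already have exponential size.

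This paper settles both questions.

\begin{theorem}\label{thm-main}
Proof equivalence for MALL with units is \EXPSPACE-complete under p-time reductions. It remains so
\begin{itemize}
\item[\textnormal{(a)}] on sequents with two occurrences of $\top$ and no other unit, and
\item[\textnormal{(b)}] on sequents without $\top$ and $0$.
\end{itemize}
\end{theorem}

Table~\ref{table-summary} compares the fragments. Section~\ref{sec-consequences} draws the following consequences.
\begin{itemize}
\item[(1)] With either kind of unit, canonical proof nets cannot be computed in polynomial space. This needs no complexity assumption.
\item[(2)] They cannot be computed in exponential time unless $\textsf{EXPTIME}=\EXPSPACE$.
\item[(3)] Equivalent proofs can be doubly exponentially many commutations apart.
\item[(4)] The word problem for symmetric monoidal closed categories with finite products and coproducts is \EXPSPACE-hard.
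\end{itemize}

\begin{table}
\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
 & No units & With $1,\bot$ & With $\top,0$\\\hline
MLL & p-time \cite{Gir87} & \PSPACE-complete \cite{HH16} & \\
ALL & p-time & & p-time \cite{CS09,Hei11}\\
MALL, previously & logspace \cite{Bag17} & \PSPACE-hard & \PSPACE-hard\\
MALL, this paper & & \EXPSPACE-complete & \EXPSPACE-complete\\\hline
\end{tabular}
\end{center}
\caption{\label{table-summary}The complexity of proof equivalence.}
\end{table}

The construction has a parallel in Hughes's \emph{conflict nets} \cite{Hug08}. A conflict relation of polynomial size represents exponentially many slices, as its maximal cliques. The slices share their parts, and the sharing is undone by raising a $\otimes$-rule over a $\with$-rule. Hughes keeps the sharing in order to obtain efficient nets for unit-free MALL. Here a similar sharing is used for a lower bound. Our two input proofs are small because their $2^n$ slices are shared. Commutations can unshare the slices, and the units then let each slice store and update a symbol. To show that nothing else can happen, we read an invariant off the slices of an arbitrary proof.

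\paragraph*{Related work.}
Conflict nets were developed further in \cite{HuH16}. Efficient canonical nets have recently been found for intuitionistic MLL with units \cite{AHH26}; by (4), they cannot be extended to all the additives.

The \PSPACE\ bound for additive units in Table~\ref{table-summary} rests on an observation due, to my knowledge, to Di Guardia and Laurent: commutations with $\top$ can test provability. For unit-free $A$, the two proofs of $A\otimes\top,\top\oplus\top$ which consist of a $\oplus$-rule and a $\top$-rule are equivalent iff $A$ is provable, and provability is \PSPACE-complete \cite{LMSS92}. The guards of Section~\ref{sec-top} have this shape $A\otimes\top$.

The servers and clients of Section~\ref{sec-servers} are adapted from the weight and constraint elements of Heijltjes and Houston \cite{HH16}. The use of counting and of parity there also comes from their paper. They reduce from constraint logic \cite{HD05}, and Section~\ref{sec-conflict} uses a succinct problem in the same spirit. Running a machine in both directions goes back to \cite{LP82}, and updating a tape in alternating blocks to \cite{Mar84}.

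\section{Preliminaries}

\subsection{MALL}

Formulas are built from literals $a,\dual a$ and the units $1,\bot,\top,0$ by $\otimes,\parr,\with,\oplus$. Iterated connectives are bracketed in some fixed way. A sequent is a finite family of formula occurrences, and exchange is implicit. A \defn{proof} is a tree of the following rules, written out in full.
\[
\frac{}{\;a,\dual a\;}\qquad
\frac{}{\;1\;}\qquad
\frac{}{\;\top,\Delta\;}\qquad
\frac{\Delta}{\bot,\Delta}\qquad
\frac{A,B,\Delta}{A\parr B,\Delta}
\]
\[
\frac{A,\Delta\qquad B,\Theta}{A\otimes B,\Delta,\Theta}\qquad
\frac{A,\Delta\qquad B,\Delta}{A\with B,\Delta}\qquad
\frac{A_b,\Delta}{A_0\oplus A_1,\Delta}
\]
Every formula in a proof of $\Gamma$ traces down to a vertex of the parse forest of $\Gamma$, and we identify it with that vertex. The \defn{join} of two vertices of one formula is the smallest subformula containing both. Inspection of the rules gives:
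\begin{itemize}
\item[(J)] Distinct formulas of one sequent in a proof of $\Gamma$ are disjoint subtrees of $\Gamma$. If they have a join, it is a $\parr$.
\end{itemize}

\subsection{Equivalence}

\defn{Equivalence} $\equiv$ is generated by two kinds of \defn{commutation}, applied to subproofs in either direction.
\begin{itemize}
\item \defn{Transposition.} Interchange two consecutive rules among $\otimes,\parr,\with,\oplus,\bot$ whose principal formulas are distinct formulas of the lower conclusion. A rule raised over a $\with$-rule is copied into both branches, together with the proof of its other premise if it has one:
\[
\otimes(\pi,\,\with(\pi_0,\pi_1))\;\equiv\;\with(\otimes(\pi,\pi_0),\,\otimes(\pi,\pi_1)).
\]
\item \defn{Absorption.} Replace a proof of $\top,\Delta$ by the $\top$-rule on that $\top$.\footnote{Usually $\top$ absorbs one rule at a time. By induction on the absorbed proof, the same equivalence results.}
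\end{itemize}
This is the standard identity of proofs. Two proofs are equivalent iff they are equal modulo cut elimination and axiom expansion, and the resulting classes form a $*$-autonomous category with finite products \cite{CP05,DL25}. We need this fact only for Theorem~\ref{thm-cat}.

\subsection{Slices}

A \defn{valuation} of $\Gamma$ selects one argument of each $\with$-vertex. The corresponding \defn{slice} of a proof keeps only the selected premise of each $\with$-rule. The \defn{support} of a slice is the set of vertices which appear in it as formulas. A support contains at most one argument of each $\with$ or $\oplus$, and if it contains a vertex then it contains every vertex on the path to the root.

\begin{proposition}\label{prop-slices}
Let $\pi$ and $\pi'$ differ by one commutation, and fix a valuation. For a transposition, their slices are equal or differ by interchanging two consecutive rules. For any commutation, one of the two supports contains the other.
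\end{proposition}
\begin{proof}
A slice keeps at most one of the two copies made by a transposition with a $\with$-rule. This gives the first claim, and interchanging rules preserves the support. A $\top$-rule contributes only the formulas of its conclusion, and these appear in every slice of any other proof of that conclusion.
\end{proof}

\subsection{Machines}\label{sec-machines}

We reduce from the following \EXPSPACE-hard problem. The input is a number $n\ge2$ in unary, and a deterministic one-tape machine which, started at cell $0$ of a blank tape, stays within the first $2^n$ cells.\footnote{An input word can be written by the finite control.} The question is whether it accepts. We may assume that the head moves at every step, and that the machine accepts by erasing the tape and halting at cell $0$ in a designated state.

In any deterministic system, the property of reaching a given halting configuration is preserved by forward steps and by backward steps. Hence:
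\begin{itemize}
\item[(D)] A configuration reaches a halting configuration iff the two are joined by a sequence of forward and backward steps.
\end{itemize}
An \defn{address} is an element $i$ of $I=\{0,1\}^n$, with bits $i(1),\dots,i(n)$. We also read addresses as integers modulo $2^n$.

\section{Equivalence is in exponential space}

\begin{proposition}\label{prop-upper}
Proof equivalence is in \EXPSPACE.
\end{proposition}
\begin{proof}
Each premise of a rule has fewer vertices than its conclusion. So a proof of a sequent with $g$ vertices has height at most $g$ and size $2^{O(g)}$. Guess a sequence of commutations, storing only the current proof, and apply Savitch's theorem.
\end{proof}

Sections~\ref{sec-relays} and~\ref{sec-top} prove the lower bound (a). Sections~\ref{sec-conflict} to~\ref{sec-bot} prove (b), and can be read independently.

\section{Relays}\label{sec-relays}

\paragraph*{Informal definition.}
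Two sides pass a tape of length $2^n$ back and forth. Each side can hold the tape in several formats, called views. A transfer is verified by comparing every cell on one side with every cell on the other. After a round trip through different views, the tape may come back changed.

\paragraph*{Formalisation.}
For each \defn{side} $e\in\{0,1\}$ fix finite sets $S_e$ of \defn{views} and $V_e$ of \defn{values}, each with at least two elements. A \defn{question} is a tuple $q=(s_0,s_1,i_0,i_1)$, giving a view and an address for each side. For every question fix functions $f^0_q$ on $V_0$ and $f^1_q$ on $V_1$, with a common codomain.

A \defn{position} is a triple $(e,s,x)$ with $s\in S_e$ and $x:I\to V_e$. Positions $(0,s_0,x_0)$ and $(1,s_1,x_1)$ \defn{match} if
\[
f^0_q(x_0(i_0))=f^1_q(x_1(i_1))\qquad\text{for all }i_0,i_1,\text{ where }q=(s_0,s_1,i_0,i_1).
\]
A \defn{fact} is a statement of the form $s_e=s$, or $i_e(k)=b$, or $v_e=v$, about a question and a pair of values $v_0,v_1$.

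\begin{definition}
A \defn{relay} comprises the data above, a set of positions called \defn{proper}, and a formula $F$ built from facts by $\wedge$ and $\vee$, satisfying:
\begin{itemize}
\item \defn{Definability.} $F$ is true iff $f^0_q(v_0)=f^1_q(v_1)$.
\item \defn{Separation.} Given $s_0,s_1,e,i_e$ and distinct $v,v'\in V_e$, some $i_{1-e}$ makes $f^e_q(v)\ne f^e_q(v')$.
\item \defn{Totality.} Each proper position matches a proper position in every view of the other side.
\end{itemize}
\end{definition}

Proper positions are \defn{connected} if a chain of matches through proper positions joins them. A relay is presented by $n$, $F$, and the lists of views and values.

\begin{proposition}\label{prop-relay}
From a machine one can compute in p-time a relay and two proper positions which are connected iff the machine accepts. In both positions, $x$ is constant away from address $0$.
\end{proposition}
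\begin{proof}
Let $\Sigma$ consist of the tape symbols and the head symbols (pairs of a state and a tape symbol). A configuration is a map $c:I\to\Sigma$ with exactly one head symbol, on a cyclic tape. The machine is a list of rules rewriting two adjacent cells, with one head symbol on each side of each rule.

A \emph{gate} $g$ consists of one of the two partitions of the tape into blocks of two adjacent cells, and an involution of $\Sigma^2$, also written $g$. The involution is either the identity or the exchange of the two sides of one rule. Gates act on configurations blockwise. Only the block with the head can change, so $g(c)$ is $c$, its successor, or a predecessor. Every step of the machine is performed by some gate.

Put $S_0=\{0,1\}$ and $V_0=\Sigma$. Let $S_1$ be the set of gates and $V_1=\Sigma^2$. Consider $q=(\ell,g,i,j)$. If $i$ and $j$ lie in different blocks of $g$, let $f^0_q$ and $f^1_q$ be the same constant. Otherwise let $f^0_q(v)=v$, and let $f^1_q(w)$ be the entry of $g^\ell(w)$ at the place which $i$ occupies in its block. Here $g^0$ is the identity and $g^1=g$.

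Equality and successor of addresses have Boolean formulas of polynomial size, and a negated fact is a disjunction of facts. This gives $F$. For separation on side $0$ take $j=i$. On side $1$, one of the two cells in the block of $j$ will do.

For each configuration $c$, declare proper the positions $(0,\ell,c)$ and $(1,g,c_g)$, where $c_g(j)$ is the content in $c$ of the $g$-block containing $j$. Then $(0,\ell,c')$ matches $(1,g,c_g)$ iff $c'=g^\ell(c)$. Totality follows, since gates are involutions.

A match changes the underlying configuration by at most one step, forwards or backwards. Conversely, if $h$ is an identity gate, then
\[
(0,0,c),\quad(1,g,c_g),\quad(0,1,g(c)),\quad(1,h,g(c)_h),\quad(0,0,g(c))
\]
is a chain of matches. Take the positions $(0,0,c)$ of the initial and accepting configurations, and apply (D).
\end{proof}

\section{Hardness with two occurrences of $\top$}\label{sec-top}

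Fix a relay. By adding two conjuncts, assume that $F$ has the form $F'\wedge\bigvee_v(v_0=v)\wedge\bigvee_v(v_1=v)$. Let $r$ be its number of leaves. Take atoms $u_0,u_1$, and an atom $p_z$ for each fact $z$. Write $[z]$ for the $\parr$ of $r$ copies of $\dual p_z$. Obtain $C$ from $F$ by replacing $\wedge$, $\vee$ and $z$ with $\otimes$, $\oplus$ and $p_z$. Define
\begin{align*}
B_{e,k}&=[i_e(k)=0]\with[i_e(k)=1],\\
D_e&=\bigoplus_{s\in S_e}\Big([s_e=s]\parr B_{e,1}\parr\cdots\parr B_{e,n}\parr\bigoplus_{v\in V_e}\big(\dual u_e\parr[v_e=v]\big)\Big),\\
\Gamma&=D_0,\;\;D_1,\;\;(u_0\oplus u_1)\otimes\top,\;\;C\otimes\top.
\end{align*}
The last two formulas are the \defn{guards}, and their left arguments are the \defn{tests}.

\subsection{From matches to commutations}

Let $T\otimes\top$ be a guard and $\alpha$ a proof of $T,\Theta$. Write $\guard\alpha$ for the proof of $T\otimes\top,\Theta,\Delta$ which applies a $\otimes$-rule to $\alpha$ and the $\top$-rule on $\top,\Delta$. The context $\Delta$ is left implicit.

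An \defn{opening} $O$ of a formula is a derivation of it from open premises by $\parr$-, $\with$- and $\oplus$-rules. It can be performed in any context. Write $O(\pi_i)_i$ for the result of placing proofs $\pi_i$ on its premises.

\begin{proposition}\label{prop-laws}\leavevmode
\begin{itemize}
\item[\textnormal{(1)}] Openings of distinct formulas commute: $O(O'(\pi_{ij})_j)_i\equiv O'(O(\pi_{ij})_i)_j$.
\item[\textnormal{(2)}] If $O$ opens a formula of the context $\Delta$, then $\guard\alpha\equiv O(\guard\alpha)_i$.
\item[\textnormal{(3)}] If $\alpha$ proves $T,\Theta$ and $\alpha'$ proves $T',\Theta'$, then $\guard\alpha\equiv\guard{\alpha'}$ as proofs of $T\otimes\top,\Theta,T'\otimes\top,\Theta',\Delta$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) Transpose rules, by induction on the two openings.

(2) By absorption, replace the $\top$-rule by $O$ with $\top$-rules on its premises. Then raise the $\otimes$-rule over $O$.

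(3) By absorption, replace the $\top$-rule of $\guard\alpha$ by $\guard{\alpha'}$. Transpose the two $\otimes$-rules. The right premise of the lower rule now contains the second $\top$, which absorbs its proof.
\end{proof}

A position $P=(e,s,x)$ determines an opening $O_P$ of $D_e$. Choose the summand $s$, expose $B_{e,1},\dots,B_{e,n}$, and split them in order. In the branch with address $i$, choose the value $x(i)$ and remove all remaining $\parr$'s. The resulting premise consists of $\dual u_e$ and $r$ copies of $\dual p_z$ for each true fact $z$ about side $e$.

Let $\beta_e$ be the proof of $u_0\oplus u_1,\dual u_e$. The \defn{standard proof} of $P$ is $\pi_P=O_P(\guard{\beta_e})_i$.

\begin{proposition}\label{prop-match}
If $P$ and $Q$ match then $\pi_P\equiv\pi_Q$.
\end{proposition}
\begin{proof}
Let $P$ be on side $0$. After both openings, in branch $(i,j)$, the formula $F$ is true. So there is a proof $\alpha_{ij}$ of $C,\Theta$, where $\Theta$ consists of at most $r$ of the available literals $\dual p_z$. Parts (2), (3), (3), (1) and (2) of Proposition~\ref{prop-laws} give, in turn,
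\begin{align*}
\pi_P&\equiv O_P(O_Q(\guard{\beta_0})_j)_i\equiv O_P(O_Q(\guard{\alpha_{ij}})_j)_i\equiv O_P(O_Q(\guard{\beta_1})_j)_i\\
&\equiv O_Q(O_P(\guard{\beta_1})_i)_j\equiv\pi_Q.\qedhere
\end{align*}
\end{proof}

\subsection{Reading a slice}

A pair of addresses $(i_0,i_1)$ gives a valuation, which selects argument $i_e(k)$ of every copy of $B_{e,k}$. In the rest of this section, only these valuations are considered.

A slice \defn{chooses} a view or a value if a corresponding summand is in its support. It chooses at most one of each on each side, and it chooses a value only if it chooses a view on the same side. A slice \defn{holds} side $e$ if it chooses a value on side $e$ and its support contains the leaf $u_e$ of the first test. It cannot hold both sides. A slice is \defn{checked} if it chooses values on both sides, and its views, addresses and values satisfy $F$.

\begin{proposition}\label{prop-decided}
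Every slice of a proof of $\Gamma$ holds a side or is checked.
\end{proposition}
\begin{proof}
We first find a $\otimes$-rule on a guard with no $\top$-rule above its left premise. Some guard is decomposed in the slice, since otherwise there would be no $\top$-rule and the guards would reach axioms. Let $\rho$ be a lowest rule on a guard. Suppose there is a $\top$-rule above its left premise. That $\top$ belongs to the other guard, whose rule $\rho'$ must then lie above the same premise. The left premise of $\rho'$ contains neither $\top$, so $\rho'$ is as required.

Above the premise so found, the test is decomposed completely, and its chosen leaves end in axioms. If the test is $u_0\oplus u_1$, some $u_e$ meets a literal $\dual u_e$. The latter lies in a value summand of side $e$, so the slice holds side $e$.

If the test is $C$, each chosen leaf $p_z$ meets a literal $\dual p_z$ in the support, so $z$ is true of the addresses and choices of the slice. These facts make $F$ true. By the two added conjuncts, they include a value for each side.
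\end{proof}

\begin{proposition}\label{prop-views}
Let $\pi$ be a proof of $\Gamma$.
\begin{itemize}
\item[\textnormal{(1)}] Some view of some side is chosen by every slice.
\item[\textnormal{(2)}] Whether a view is chosen on side $e$, and which, does not depend on $i_e$.
\item[\textnormal{(3)}] A slice which chooses no view on side $e$ is unchanged when $i_e$ varies.
\end{itemize}
\end{proposition}
\begin{proof}
Every $\with$ lies inside a view summand.

(1) A lowest $\with$-rule belongs to every slice, so every slice chooses the view around it. If there is no $\with$-rule there is only one slice, and Proposition~\ref{prop-decided} applies.

(2) No $\with$-rule of side $e$ lies below a sequent in which a view summand of $D_e$ is a formula. So that sequent stays in the slice when $i_e$ varies.

(3) Such a slice contains no $\with$-rule of side $e$.
\end{proof}

\subsection{From commutations to matches}

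A proof $\pi$ \defn{answers} $q=(s_0,s_1,i_0,i_1)$ if, on each side $e$, its slice at $(i_0,i_1)$ chooses either $s_e$ or no view. Let $v_e$ denote the value chosen on side $e$, if any. The \defn{answer} $\pi(q)$ is $f^e_q(v_e)$ if the slice holds side $e$. It is the common value $f^0_q(v_0)=f^1_q(v_1)$ if the slice is checked.

By Proposition~\ref{prop-decided} one of these clauses applies, and they agree when both do. Each clause persists when the support grows. So Proposition~\ref{prop-slices} gives:
\begin{itemize}
\item[($*$)] If $\pi$ and $\pi'$ differ by one commutation, their slices at $(i_0,i_1)$ never choose different views on the same side. Moreover $\pi(q)=\pi'(q)$ whenever both answer $q$.
\end{itemize}

\begin{definition}
A proof $\pi$ \defn{represents} $(e,s,x)$ if every slice chooses $s$ on side $e$, and $\pi(q)=f^e_q(x(i_e))$ for every question $q$ which $\pi$ answers.
\end{definition}

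The standard proof $\pi_P$ represents $P$. It chooses no view on the other side, so by separation it represents no other position.

\begin{proposition}\label{prop-oneview}
Suppose every slice of $\pi$ chooses $s$ on side $0$. Suppose that for each $i$ there is a view $t$ such that, for all $j$, the proof $\pi$ answers $q=(s,t,i,j)$ with $f^0_q(x(i))$. Then $\pi$ represents $(0,s,x)$. The same holds with the sides exchanged.
\end{proposition}
\begin{proof}
Fix $i$ and its view $t$. Suppose $\pi$ also answers $q'=(s,t',i,j)$ with $t'\ne t$. Then the slice at $(i,j)$ chooses no view on side $1$. By Proposition~\ref{prop-decided} it holds side $0$, with some value $v$. By Proposition~\ref{prop-views}(3), the slice is the same at every $(i,j')$. Hence $f^0_q(v)=f^0_q(x(i))$ for all $q=(s,t,i,j')$. Separation gives $v=x(i)$, so the answer to $q'$ is as required.
\end{proof}

\begin{proposition}\label{prop-invariant}
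Let $\pi$ represent a proper position $P$, and let $\pi'$ differ from $\pi$ by one commutation. Then $\pi'$ represents $P$ or a proper position matching $P$.
\end{proposition}
\begin{proof}
By symmetry let $P=(0,s,x)$. By Proposition~\ref{prop-views}(1), some view is chosen by every slice of $\pi'$.
\begin{itemize}
\item \emph{It is on side $0$.} By ($*$) it is $s$. Fix $i$. By ($*$) and Proposition~\ref{prop-views}(2), the slices of $\pi$ and $\pi'$ at all the pairs $(i,j)$ choose at most one view of side $1$ between them. Let $t$ be that view, or any view if there is none. Both proofs answer every $(s,t,i,j)$, and their answers agree. By Proposition~\ref{prop-oneview}, $\pi'$ represents $P$.
\item \emph{It is a view $t$ on side $1$.} By totality, $P$ matches a proper position $Q=(1,t,y)$. By ($*$), both proofs answer every $q=(s,t,i,j)$, and
\[
\pi'(q)=\pi(q)=f^0_q(x(i))=f^1_q(y(j)).
\]
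By Proposition~\ref{prop-oneview} with the sides exchanged, $\pi'$ represents $Q$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
By Propositions~\ref{prop-match} and~\ref{prop-invariant}, proper positions $P$ and $Q$ are connected iff $\pi_P\equiv\pi_Q$. Take the two positions of Proposition~\ref{prop-relay}.

Their standard proofs have $2^n$ branches, so we must share slices. Stop splitting the $B_{0,k}$ as soon as an address bit is $1$. The value is then known, so choose it and finish with $\guard{\beta_0}$. The resulting proof has $n$ $\with$-rules and is computable in p-time. It is equivalent to the standard proof by Proposition~\ref{prop-laws}(1) and (2). Proposition~\ref{prop-upper} supplies the upper bound.
\end{proof}

\section{Conflict systems}\label{sec-conflict}

Without $\top$, commutations cannot change the support of a slice. Information must instead be stored in the way the $\otimes$-rules divide their contexts. This calls for a different intermediate problem.

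\paragraph*{Informal definition.}
There are $2^n$ cells. Each owns a conflict-free set of private items, and all see the same conflict-free set of shared items. Items are added and removed one at a time, and the demands of every cell must be met throughout.

\paragraph*{Formalisation.}
A \defn{conflict system} has a finite set of \defn{items}, each \defn{shared} or \defn{private}. The private items include the \defn{address items} $a_k^b$, for $1\le k\le n$ and $b\in\{0,1\}$. A \defn{conflict} is a pair of shared items, or a pair of private items other than address items. A \defn{demand} is a set of items. The system lists its conflicts and demands.

\begin{definition}
A \defn{state} comprises a set $Z$ of shared items and, for each address $i$, a set $Y_i$ of private items, such that for every $i$:
\begin{itemize}
\item neither $Z$ nor $Y_i$ contains a conflict;
\item $a_k^b\in Y_i$ implies $i(k)=b$;
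\item $Z\cup Y_i$ meets every demand.
\end{itemize}
\end{definition}

A \defn{move} passes between two states by adding or removing one item, in $Z$ or in one $Y_i$. States are \defn{connected} if a sequence of moves joins them. If one state is contained in another componentwise, the two are connected, since everything between them is a state. A state is \defn{uniform} if $Y_i$ does not depend on $i$.

\begin{proposition}\label{prop-conflict}
It is \EXPSPACE-hard to decide whether two uniform states of a conflict system are connected.
\end{proposition}
\begin{proof}
\emph{Programs.} Consider programs with a register $x\in I$ and a memory $\mu:I\to\{0,1\}$. An accessible bit $\xi$ is one of $x(1),\dots,x(n),\mu(x)$. An instruction says: at control point $p$, if $\xi=b$, set $\xi$ to $b'$ and go to $p'$.

A machine as in Section~\ref{sec-machines} translates in p-time to a deterministic program, after a slight increase in $n$. The tape is coded in $\mu$, with blanks as zeros. The head position is kept in $x$, which is incremented and decremented bit by bit. The machine accepts iff the program runs from $(p_0,0,0)$ to the halting configuration $(p_1,0,0)$.

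Build a graph on the control points, replacing each instruction by a path
\[
p\;\text{---}\;(\text{test }\xi=b)\;\text{---}\;\bullet\;\text{---}\;(\text{free }\xi)\;\text{---}\;\bullet\;\text{---}\;(\text{test }\xi=b')\;\text{---}\;p'.
\]
Call the test and free vertices \emph{special}. The graph has no triangle and no two adjacent special vertices. From now on, a configuration is a triple $(p,x,\mu)$ in which $p$ is any vertex and the test at $p$, if there is one, succeeds. A step between configurations moves $p$ along an edge, or flips the bit which $p$ frees. Crossing one of the paths executes its instruction forwards or backwards, and leaving a path by the end of entry changes nothing. By (D), the machine accepts iff steps join $(p_0,0,0)$ to $(p_1,0,0)$.

\emph{The system.} The shared items are $t_p$, for each vertex $p$, and $x_k^b$. The private items are $m^b$, $y_k^b$ and $a_k^b$. The conflicts are $\{t_p,t_{p'}\}$ for distinct non-adjacent vertices, and $\{x_k^0,x_k^1\}$, $\{m^0,m^1\}$, $\{y_k^0,y_k^1\}$. The demands, for all $k$ and $b$, are:
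\begin{itemize}
\item[(d1)] the set of all $t_p$;
\item[(d2)] $\{x_k^0,x_k^1\}\cup\{t_p: p\text{ frees }x(k)\}$;
\item[(d3)] $\{m^0,m^1\}\cup\{t_p:p\text{ frees }\mu(x)\}$;
\item[(d4)] $\{m^0,m^1,x_k^b,a_k^{1-b}\}$;
\item[(d5)] $\{x_k^b\}\cup\{t_{p'}:p'\ne p\}$, for each $p$ which tests $x(k)=b$;
\item[(d6)] $\{m^b,y_1^1,\dots,y_n^1\}\cup\{t_{p'}:p'\ne p\}$, for each $p$ which tests $\mu(x)=b$;
\item[(d7)] $\{y_k^0,x_k^b,a_k^b\}$.
\end{itemize}

\emph{From steps to moves.} A configuration $(p,x,\mu)$ gives the following state. The set $Z$ consists of $t_p$ and the $x_k^{x(k)}$. The set $Y_i$ consists of $m^{\mu(i)}$, the $a_k^{i(k)}$, and one of $y_k^0,y_k^1$ for each $k$. We take $y_k^1$ exactly when $p$ tests the memory and $i(k)\ne x(k)$.

To move from $p$ to $p'$, add $t_{p'}$, exchange the $y$-items as needed, and remove $t_p$. While both $t$-items are present, (d5) and (d6) are met. Demand (d7) needs no $y$-item when $i(k)\ne x(k)$. To flip a freed bit, remove its item and add the opposite one. For a memory bit this happens in $Y_x$, where the register and address items meet (d4).

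Deleting all address items from the states of $(p_0,0,0)$ and $(p_1,0,0)$ leaves two uniform states. We have shown that they are connected if the machine accepts.

\emph{From moves to steps.} Say that $(x,\mu)$ \emph{agrees} with a state if $x_k^b\in Z$ implies $x(k)=b$, and $m^b\in Y_i$ implies $\mu(i)=b$. By the conflicts, some pair agrees. A configuration $(p,x,\mu)$ \emph{fits} the state if $(x,\mu)$ agrees and $p$ is \emph{active}, meaning $t_p\in Z$. There is either one active vertex or two adjacent ones. In particular, at most one active vertex is special.

First, every agreeing pair extends to a fitting configuration. This is clear unless the only active vertex is a test. A register test succeeds by (d5). For a memory test, consider the cell $i=x$. Demand (d7) with $b=1-x(k)$ forces $y_k^0\in Y_x$. So $Y_x$ contains no $y_k^1$, and the test succeeds by (d6).

Second, all configurations fitting one state are joined by steps. If the state leaves $x(k)$ undetermined, then by (d2) an active vertex frees it, and by (d2) and (d3) all other bits are determined. If the state leaves $\mu(i)$ undetermined, then by (d3) an active vertex frees the memory. In that case (d2) determines $x$, and (d4) forces $i=x$. So two fitting configurations differ at most in the active vertex, and in one bit which an active vertex frees.

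Finally, consider a move. A pair which agrees with the larger state agrees with the smaller. Extend it to a configuration fitting the smaller state; this configuration fits both. Therefore, if our two uniform states are connected, the machine accepts.
\end{proof}

In this system every item lies in a demand, and there are conflicts of both kinds. We assume these properties from now on.

\section{Servers and clients}\label{sec-servers}

This section works in MLL with $1$ and $\bot$ and no literals.

\subsection{Rewiring}

A \defn{net} on a sequent gives each $\bot$ a \defn{jump} to an occurrence of $1$, so that every \defn{switching} is a tree. A switching is obtained from the parse forest and the jumps by deleting one argument edge of each $\parr$. A proof translates to a net by letting each $\bot$ jump to any $1$ occurring in the premise of its rule. A \defn{rewiring} redirects one jump of a net so that the result is again a net. We use the following known result.

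\begin{theorem}[\cite{BCST96,Hug12}; see also \cite{HH16}]\label{thm-rewiring}
Every net is a translation of a proof. Two proofs are equivalent if they have translations related by a sequence of rewirings.
\end{theorem}

A jump can \defn{slide} from $x$ to $y$ if, in every switching, the path from $x$ to $y$ avoids that jump. Sliding is a rewiring. In particular, if part of the graph hangs from the rest by a single jump, that jump can slide to any $1$ in the rest.

For $k\ge1$, let $E_k$ be the tensor of $k+1$ copies of $\bot$, and $R_k$ the par of $k+1$ copies of $1$. A $1$ is \defn{bare} if it is a formula of the sequent. A formula $E_k$ of the sequent is \defn{loose} if each of its $\bot$'s except the first jumps to a bare $1$ which receives no other jump. These $1$'s are its \defn{feet}.

\begin{proposition}\label{prop-even}
Suppose a net has a loose formula $E$, and at least two bare $1$'s which are not feet of $E$. Then every even permutation of the bare $1$'s, applied to the targets of the jumps, can be achieved by rewiring.
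\end{proposition}
\begin{proof}
The achievable permutations form a group. Let $y$ be a foot, reached by the jump $j$, and let $x,x'$ be distinct bare $1$'s which are not feet.

Slide the first jump of $E$ to $x$. Now $x$ and $y$ are joined through $E$, so all other jumps at $x$ can slide to $y$. After this, $E$ hangs by $j$. Slide $j$ to $x'$, and then slide all other jumps at $x'$ to $x$. Now $E$ again hangs by its first jump, which can be placed as required. This achieves the cycle $x\mapsto y\mapsto x'\mapsto x$.

The supports of these $3$-cycles form a connected hypergraph on the bare $1$'s, so the cycles generate the alternating group.
\end{proof}

\subsection{Locations}

Fix $m$ items and a finite family of \defn{locations}. Each location has a non-empty list of \defn{clauses}, which are sets of items, and each item lies in some clause. A set of items \defn{covers} a location if it meets all of its clauses.

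Number the clauses of all locations by distinct even integers $c=2,4,6,\dots$, and take the least even $M$ such that $c<M/2$ for all of them. Put $N=(2m+1)^3+1$. The \defn{server} and \defn{client} of clause $c$ are
\[
W_c=E_c\parr E_{M-c},\qquad K_c=R_c\otimes R_{M-c}.
\]
\begin{itemize}
\item An item $z$ has the formula $X_z=\bot\otimes X'_z$. Here $X'_z$ is the tensor of $N$ copies of $W_c$ for each clause $c$ containing $z$. Each of these servers owns a \defn{block} of $M+1$ bare $1$'s. Write $\widehat z$ for the sequent comprising $X_z$ and its blocks, and $\widehat J$ for the union of the $\widehat z$ with $z\in J$.
\item A location $L$ has a formula $V_L$. It is the par of a $1$ called the \defn{anchor}, of $N$ copies of $K_c$ for each clause $c$ of $L$, and of a \defn{sink}. The sink is a tensor of $\bot$'s: a first one, and $M+1$ more for each client of $L$.
\end{itemize}

Let $J$ cover $L$, and remove the outer $\parr$'s of $V_L$ from the sequent $V_L,\widehat J$. A \defn{standard net} on the result is built as follows.
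\begin{itemize}
\item For the $h$th client of each clause $c$, choose an item of $J$ in that clause. The $h$th copy of $W_c$ in this item \defn{serves} the client: its $\bot$'s jump in order to the $1$'s of the client. The $\bot$'s of the sink reserved for this client jump in order to the block of that server.
\item Every other server is \defn{idle}. The first $\bot$'s of its two halves jump to the first $1$ of its block, and its remaining $M$ $\bot$'s jump in order to the rest of the block.
\item The first $\bot$ of each $X_z$, and that of the sink, jump to the anchor.
\end{itemize}
Each server forms a net with its client or block. The tensors of $X_z$ join these nets, and the result hangs from the anchor. The sink is loose. So the whole is a net. A \defn{standard proof} of $V_L,\widehat J$ is a proof of a standard net, followed by the $\parr$-rules of $V_L$.

\begin{proposition}\label{prop-handover}
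All standard proofs of $V_L,\widehat J$ are equivalent.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm-rewiring} it suffices to change, by rewiring, the server of one client $R\otimes R^*$ of a clause $c$. Let it be served by $W=E\parr E^*$ in $X_z$, which owns the block $B$. Let $W'=G\parr G^*$ in $X_{z'}$ be the intended replacement, idle on its block $B'$. Write $o$ for the anchor and $o'$ for the first $1$ of $B'$.

\emph{Step 1.} Slide the first jump of $X_z$ from $o$ to $o'$. In every switching, $o'$ is now joined to the client through $X_z$. So we can slide the first jump of $G$ to the first $1$ of $R$, and the first jump of $G^*$ to the first $1$ of $R^*$.

\emph{Step 2.} The formulas $E$ and $G$, with their targets, form a subtree of every switching. This subtree is a net on $E,G,1,\dots,1$, in which $G$ is loose. Any rewiring of it is a rewiring of the whole net. Since $c$ is even, Proposition~\ref{prop-even} lets us exchange the $c$ feet of $G$ with the last $c$ occurrences of $1$ in $R$, in order. This exchanges the roles of $E$ and $G$. Since $M-c$ is even, we can do the same for $E^*$ and $G^*$.

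\emph{Step 3.} Slide the first jumps of the sink, and of all items other than $z$ and $z'$, from $o$ to $o'$. We now have the outcome of Step 1 with the roles of $W,z,o$ and $W',z',o'$ exchanged. Undo Step 1 in these exchanged roles.

Now $W'$ serves the client. The net differs from the desired one in two ways: $o$ and $o'$ have changed places, and $W$ uses $B'$ while the sink uses $B$. Exchanging $o$ with $o'$, and then $B$ with $B'$, corrects this. That takes $1+(M+1)$ transpositions, an even number. The sink is loose, so Proposition~\ref{prop-even} finishes the proof.
\end{proof}

For any MALL proof $\pi$ of $\Delta$, define a proof $\iota_z(\pi)$ of $\Delta,\widehat z$. Apply a $\bot$-rule to $\pi$, and then a $\otimes$-rule whose other premise is a fixed proof of $X'_z$ and its blocks, with all servers idle.

\begin{proposition}\label{prop-float}
Up to equivalence, $\iota_z$ can be raised over a unary rule, into either premise of a $\otimes$-rule, or into both premises of a $\with$-rule. If $J$ covers $L$ and $z\notin J$, then $\iota_z$ takes a standard proof of $V_L,\widehat J$ to a proof equivalent to a standard proof of $V_L,\widehat J,\widehat z$.
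\end{proposition}
\begin{proof}
For the first claim, raise the $\bot$-rule and then the $\otimes$-rule. For the second, raise $\iota_z$ over the $\parr$-rules of $V_L$, and let the new $\bot$ jump to the anchor.
\end{proof}

\subsection{Clients need servers}

Let $\chi$ count the $1$'s minus the $\otimes$'s in a formula or sequent. By induction on proofs, a provable sequent has $\chi=1$. We have
\[
\chi(E_k)=-k,\qquad\chi(R_k)=k+1,\qquad\chi(W_c)=-M,\qquad\chi(K_c)=M+1.
\]

\begin{proposition}\label{prop-count}
Let $V_L,\Delta$ be provable, where $\Delta$ consists of $1$'s and of subformulas of the $X_z$ which satisfy \textnormal{(J)}. Then for each clause $c$ of $L$, some formula of $\Delta$ contains a server $W_c$.
\end{proposition}
\begin{proof}
Suppose none does. Since the $\parr$-rule is invertible, we may remove the outer $\parr$'s of $V_L$ and take a proof of the result. Call a formula in this proof a \emph{piece} if it contains $\bot$. Every other formula is a client or a par of $1$'s, and has $\chi\ge1$. Thus a sequent without pieces is a single $1$. In particular, each premise of a $\otimes$-rule on a client contains a piece.

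\emph{Claim: a sequent with exactly one piece contains no $K_c$.} We use induction on its proof. The last rule does not act on a client. If it is a $\bot$-rule, its premise is a single $1$. If it is a $\otimes$-rule on the piece, or acts on a par of $1$'s, each premise has one piece and the induction hypothesis applies.

Otherwise the rule opens a server $W_d$, with $d\ne c$. If $K_c$ is present, $\chi=1$ forces the premise to be exactly $E_d,E_{M-d},K_c$. The next rule acts on $K_c$, since both of its premises need a $1$. Computing $\chi$ in these premises gives $c=d$ or $c=M-d$, and both are false. This proves the claim.

Give a piece weight $2$ if it contains a server, and weight $1$ otherwise. We show by induction that a sequent of total weight $w$ contains at most $w^3$ copies of $K_c$. This is clear for the axiom $1$. Passing up through a unary rule keeps the clients and does not increase the weight. Two cases remain.
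\begin{itemize}
\item \emph{A $\otimes$-rule on a client.} The premises have weights $u,v\ge1$ with $u+v=w$, and $u^3+v^3+1\le w^3$.
\item \emph{A $\otimes$-rule on a piece of weight $a$.} Its arguments have weight at most $a$. Let the other pieces contribute $u$ and $v$ to the two premises, so that $w=a+u+v$. If $u=0$ or $v=0$, the claim shows that one premise has no $K_c$, and the other premise has weight at most $w$. Otherwise, since $a\le2$,
\[
w^3-(a+u)^3-(a+v)^3=3uv(2a+u+v)-a^3>0.
\]
\end{itemize}
By (J), an item contributes to $\Delta$ either at most one formula, or two formulas from opposite halves of one server. With the sink, the total weight is therefore at most $2m+1$. But there are $N>(2m+1)^3$ copies of $K_c$, a contradiction.
\end{proof}

\section{Hardness with the multiplicative units}\label{sec-bot}

Fix a conflict system. Apply Section~\ref{sec-servers} to its items and the following locations:
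\begin{itemize}
\item $\Out$, whose clauses are the conflicts between shared items;
\item $\Off$, whose clauses are the conflicts between private items;
\item $\On$, whose clauses are the demands;
\item $(k,b)$, for each $k$ and $b$, whose only clause is $\{a_k^{1-b}\}$.
\end{itemize}
Take distinct atoms $p_{k,b}$, and define
\begin{align*}
B_k&=p_{k,0}\with p_{k,1},\\
A_k&=(\dual p_{k,0}\otimes V_{(k,0)})\oplus(\dual p_{k,1}\otimes V_{(k,1)}),\\
\Phi&=V_\Out\otimes\Big((B_1\parr\cdots\parr B_n)\parr(V_\On\otimes V_\Off\otimes A_1\otimes\cdots\otimes A_n)\Big).
\end{align*}
In this section $\Gamma$ comprises $\Phi$ and all the $\widehat z$. It has polynomial size and contains neither $\top$ nor $0$. Its valuations are exactly the addresses.

\subsection{From moves to commutations}

A state $\sigma=(Z,(Y_i)_i)$ gives a proof $\pi_\sigma$ of $\Gamma$, described from the bottom up. Blocks always travel with their items.

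Split the outer $\otimes$, sending to $V_\Out$ the shared items outside $Z$. In the other premise, remove the $\parr$'s and split $B_1,\dots,B_n$. In branch $i$, split the inner tensor, choose summand $i(k)$ of $A_k$, and close $\dual p_{k,i(k)}$ by an axiom. Send the items of $Z\cup Y_i$ to $\On$. Send each remaining address item $a_k^b$ to $(k,i(k))$, and the other remaining items to $\Off$. By the definition of a state, every location reached is covered. Finish with standard proofs. By Proposition~\ref{prop-handover}, their choice is immaterial up to equivalence.

\begin{proposition}\label{prop-moves}
If $\sigma$ and $\sigma'$ are connected then $\pi_\sigma\equiv\pi_{\sigma'}$.
\end{proposition}
\begin{proof}
Let $\sigma'$ add one item $z$ to $\sigma$. The location which $z$ leaves is covered without it, because $\sigma'$ is a state. The location $\On$ is covered without it, because $\sigma$ is a state.

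By Propositions~\ref{prop-handover} and~\ref{prop-float}, the subproof at the old location is equivalent to $\iota_z$ of a standard proof. Move $\iota_z$ down to the $\otimes$-rule which separates that location from $\On$, and then up to $\On$. For a private item, this happens inside one branch $i$. For a shared item, $\iota_z$ passes up through the $\with$-rules and reaches $\On$ in every branch. The same two propositions make the resulting subproofs standard.
\end{proof}

\subsection{From commutations to moves}

Let $\pi$ be any proof of $\Gamma$, and consider its slice at $i$. There is no $\top$-rule, so $p_{k,i(k)}$ reaches an axiom. This forces the choice of summand $i(k)$ in $A_k$. Hence the slice contains $V_L$ for $L=\Out$, $\On$, $\Off$ and each $(k,i(k))$.

Each such $V_L$ is an argument of a $\otimes$-rule. The \defn{entry} of $L$ is the premise of that rule which contains $V_L$. By (J), any other part of $\Phi$ in the entry would lie within $B_1\parr\cdots\parr B_n$. This is impossible, since the entry would contain no dual for its atoms. So an entry is a sequent of the kind in Proposition~\ref{prop-count}.

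An item $z$ is \defn{at} $L$, in this slice, if some formula of the entry contains a server of $X_z$. By Proposition~\ref{prop-count}, the items at $L$ cover $L$.

No item is at two locations in one slice. Otherwise, consider the $\otimes$-rule of $\Phi$ which separates the two locations. Its conclusion would contain two distinct subformulas of $X_z$, each containing a server. Their join is a $\otimes$, contrary to (J).

Let $Z(\pi)$ be the set of shared items which are not at $\Out$. It does not depend on the slice, since no $\with$-rule lies below the entry of $\Out$. Let $Y_i(\pi)$ be the set of private items at $\On$ in slice $i$. Write $\sigma(\pi)=(Z(\pi),(Y_i(\pi))_i)$. Clearly $\sigma(\pi_\sigma)=\sigma$.

\begin{proposition}\label{prop-state}
For every proof $\pi$ of $\Gamma$, $\sigma(\pi)$ is a state. If $\pi\equiv\pi'$ then $\sigma(\pi)$ and $\sigma(\pi')$ are connected.
\end{proposition}
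\begin{proof}
Each shared conflict has an item at $\Out$, which is not in $Z(\pi)$. In slice $i$, each private conflict has an item at $\Off$, and $a_k^{1-i(k)}$ is at $(k,i(k))$. These items are not in $Y_i(\pi)$. Each demand has an item at $\On$, which lies in $Z(\pi)\cup Y_i(\pi)$. So $\sigma(\pi)$ is a state.

Let $\pi$ and $\pi'$ differ by one commutation, necessarily a transposition. Fix a slice and a location $L$. By Proposition~\ref{prop-slices}, the entry of $L$ is unchanged unless its $\otimes$-rule is one of the two rules transposed. In that case the two entries are equal, or they are a premise and the conclusion of an instance of the other rule. Every formula of a premise is a subformula of a formula of the conclusion. So, of the two sets of items at $L$, one contains the other.

Suppose the transposition involves the outer $\otimes$ of $\Phi$. Then the other rule does not act within $\Phi$, so all the $Y_i$ are unchanged. One state contains the other, and they are connected.

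Otherwise $Z$ is unchanged, and for each $i$ one of $Y_i(\pi)$ and $Y_i(\pi')$ contains the other. For fixed $Z$, the conditions on different cells are independent. So the cells can be changed one after another.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
By Propositions~\ref{prop-moves} and~\ref{prop-state}, states $\sigma$ and $\sigma'$ are connected iff $\pi_\sigma\equiv\pi_{\sigma'}$. By Proposition~\ref{prop-conflict}, this is \EXPSPACE-hard for uniform states.

Again we must share slices. For uniform $\sigma$, every branch of $\pi_\sigma$ divides the items among the factors of the inner tensor in the same way. So split that tensor first, sending $B_k$ with $A_k$, and only then split $B_k$. This proof has $n$ $\with$-rules and $2n+3$ standard subproofs, and is computable in p-time. Raising its $\otimes$-rules over its $\with$-rules turns it into $\pi_\sigma$. Proposition~\ref{prop-upper} supplies the upper bound.
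\end{proof}

\section{Relationship with proof nets and categories}\label{sec-consequences}

A \defn{canonical representation} is a function from proofs to strings which gives two proofs of a sequent the same string iff they are equivalent. Nothing is assumed about correctness criteria or cut elimination. The nets of \cite{HG05} give one for unit-free MALL: list the axiom links for each valuation. This list can be written out in exponential time, using polynomial working space.

\begin{theorem}
In neither fragment of Theorem~\ref{thm-main} is there a canonical representation computable in polynomial working space. If either has one computable in exponential time, then $\textsf{EXPTIME}=\EXPSPACE$.
\end{theorem}
\begin{proof}
Compare the two strings symbol by symbol. This would decide equivalence in polynomial space, or in exponential time, respectively. By the space hierarchy theorem, $\PSPACE\ne\EXPSPACE$.
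\end{proof}

\begin{theorem}
For every $n$ there are equivalent proofs of size polynomial in $n$ which are at least $2^{2^n}$ commutations apart.
\end{theorem}
\begin{proof}
Take a machine of size polynomial in $n$ which runs a binary counter in space $2^{n+O(1)}$, and accepts after at least $2^{2^n}$ steps. The two small proofs of Section~\ref{sec-top} represent the positions of its initial and accepting configurations and, by separation, no others. By Proposition~\ref{prop-invariant}, a commutation changes the position by at most one match. A match changes the remaining running time by at most one.
\end{proof}

The \defn{word problem} for a class of categories asks whether two expressions built from the structural maps denote the same arrow in every category of the class.

\begin{theorem}\label{thm-cat}
The word problem is \EXPSPACE-hard for $*$-autonomous categories with finite products, and for symmetric monoidal closed categories with finite products and coproducts.
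\end{theorem}
\begin{proof}
The sequent of Section~\ref{sec-top} is the one-sided form of the intuitionistic sequent
\[
D_0^\perp,\;\;D_1^\perp,\;\;(u_0\oplus u_1)\multimap0\;\;\vdash\;\;C\otimes\top,
\]
where $D_e^\perp$ is built from atoms by $\otimes$, $\oplus$ and $\with$. Under this reading, every sequent in Propositions~\ref{prop-laws} and~\ref{prop-match}, as applied there, has exactly one formula on the right. The same is true of the two small proofs.

The transpositions used hold in every symmetric monoidal closed category with finite products and coproducts, by naturality and the distributivity of $\otimes$ over $\oplus$. The absorptions hold because $\top$ is terminal and $0\otimes A$ is initial. So if the machine accepts, the two proofs denote the same arrow in every category of either class. If it does not accept, they differ in the category of MALL proofs, which belongs to both classes.
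\end{proof}

Part (a) of Theorem~\ref{thm-main} uses two occurrences of $\top$, each of which can absorb the guard of the other. The complexity of equivalence with a single $\top$ and no other unit is not determined here.

\end{document}
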